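# A short proof of the Bellec–Tsybakov sharp oracle inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellec and Tsybakov proved oracle inequalities with leading constant 1 for the $Q$-aggregate of piecewise constant, or piecewise linear, least squares fits. Their proof rests on a general theorem on aggregation of affine estimators. We give a self-contained one-page proof for the same estimators, with explicit constants. The only fact it uses about the noise is $\mathbb E\,e^{3\chi^2_d/8}=2^d$. A few more lines show that ordinary penalized least squares also attains leading constant 1.

## 1. The theorem

We observe $y=\mu+\xi$, where $\mu\in\mathbb R^n$ is arbitrary and $\xi\sim\mathcal N(0,\sigma^2I_n)$. Throughout, $\|\cdot\|$ is the Euclidean norm. To recover the normalization of [BT], divide squared norms and penalties by $n$.

Fix $r=1$ (monotone regression) or $r=2$ (convex regression), and assume $m=n-r\ge1$. Let $Du\in\mathbb R^m$ be the vector of $r$-th differences of $u$. Thus $(Du)_i$ is $u_{i+1}-u_i$ if $r=1$, and $u_{i+2}-2u_{i+1}+u_i$ if $r=2$. Put
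$$k(u)=1+|\operatorname{supp}Du|\le n .$$
This counts the constant or linear pieces of $u$. For $r=2$ it is called $q(u)$ in [BT].

For $J\subseteq\{1,\dots,m\}$, let $P_J$ be the orthogonal projector onto
$$V_J=\{u:\operatorname{supp}Du\subseteq J\},\qquad \dim V_J=|J|+r .$$
Define the prior and the penalty by
$$\pi_J=\frac{e^{-|J|}}{H\binom m{|J|}},\qquad H=\sum_{j=0}^me^{-j},\qquad p_J=2\sigma^2|J|+46\sigma^2\log\frac1{\pi_J}.$$
Write $f_J=P_Jy$, and $f_\theta=\sum_J\theta_Jf_J$ for a probability vector $\theta=(\theta_J)$. The estimator of [BT] is $\hat\mu=f_{\hat\theta}$, where $\hat\theta$ minimizes
$$Q(\theta)=\|f_\theta-y\|^2+\sum_J\theta_J\Big(\tfrac12\|f_\theta-f_J\|^2+p_J\Big)$$
over all probability vectors. The oracle bound is
$$B_c=\min_{u\in\mathbb R^n}\Big\{\|u-\mu\|^2+c\,\sigma^2k(u)\log\frac{en}{k(u)}\Big\}.$$
The minimum is attained because the expression in braces is lower semicontinuous and coercive.

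**Theorem 1.** *For every $\mu\in\mathbb R^n$,*
$$\mathbb E\exp\Big(\frac{\|\hat\mu-\mu\|^2-B_{100}}{8\sigma^2}\Big)\le1 .\tag{1}$$
*Consequently $\mathbb E\|\hat\mu-\mu\|^2\le B_{100}$, and for every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\hat\mu-\mu\|^2\le B_{100}+8\sigma^2\log(1/\delta).$$

For $r=1$ this gives both assertions of the main theorem of [BT] (their Theorem 1), with $c=c'=100$ and with $1-\delta$ in place of $1-3\delta$. For $r=2$ it gives the convex analogue in their Section 3. The estimators, including their tuning constants, are unchanged.

## 2. Previous work and what is new

**The known proof.** The simplest proof we know for this estimator is that of [BT], combined with the aggregation theorem it invokes, now published as [B18a, Theorem 5.1]. Written out in full, it has four parts.

1. First-order optimality of $\hat\theta$ reduces the problem to pairs of estimators.
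2. The error term of each pair is expanded into a linear form in $\xi$ that depends on $\mu$, plus a quadratic form in $\xi$. Its Laplace transform is bounded using a Gaussian chaos inequality and estimates of operator and Frobenius norms [B18a, Section 8]. The bounds are summed over all pairs.
3. A second concentration inequality [HKZ] bounds the loss of the oracle projection estimator.
4. The two events are intersected, the prior weight is estimated, and the tail is integrated to bound the expectation.

**Related results.** $Q$-aggregation is due to Rigollet [R] and to Dai, Rigollet and Zhang [DRZ]. Sharp sparsity oracle inequalities in deviation, for variants of the criterion $Q$, appear in [DRXZ] and [B16]. The latter allows sub-Gaussian noise and data-driven families of supports. Isotonic least squares satisfies a sharp inequality with better constants [B18b], but only against monotone $u$, so that result does not imply Theorem 1. Peng [P] recently treated convex and linear aggregation of affine estimators, referring to [B18a] for the model selection case relevant here.

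**What is new.** We keep part 1, which we reprove, and replace parts 2 and 3 by completing a square. The point is that $f_J-f_K$, however it depends on the noise, lies in the fixed subspace $V_{J\cup K}$. This removes $\mu$ from the error term before any probability is used, and leaves only chi-square variables. The cost is a factor $2^{|J|}$, which the factor $e^{-|J|}$ already in the prior absorbs.

The proof therefore needs no aggregation theorem, chaos inequality, matrix norm or tail integration. It does not reprove the general theorem of [B18a], whose remainder is independent of the dimensions of the models. It shows that Theorem 1 does not need that theorem.

Projecting the noise onto the sum of two models is a classical step in model selection [BM, RH], where it leads to a leading constant larger than 1. A square is completed in a similar way for least squares over a convex set in [B18b]. Our contribution is to combine these steps with the optimality inequality of $Q$-aggregation.

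Section 4 adds a second result, which we have not found in the literature: the same bound, with different constants, holds without aggregation. It is not used to prove Theorem 1.

## 3. Proof of Theorem 1

By scaling, assume $\sigma=1$. Fix a deterministic $u\in\mathbb R^n$, and let $K=\operatorname{supp}Du$ and $k=k(u)=|K|+1$. Put
$$v_J=f_J-f_K,\qquad v=\sum_J\hat\theta_Jv_J=\hat\mu-f_K .$$

**Step 1: optimality.** Let $e_K$ be the point mass at $K$, and let $\theta=t\hat\theta+(1-t)e_K$ with $t\in[0,1]$. Then $f_\theta=f_K+tv$. The variance formula gives $\sum_J\theta_J\|f_\theta-f_J\|^2=t\sum_J\hat\theta_J\|v_J\|^2-t^2\|v\|^2$, so
$$Q(\theta)=Q(e_K)+\frac{t^2}2\|v\|^2+t\Big[2\langle f_K-y,v\rangle+\sum_J\hat\theta_J\big(\tfrac12\|v_J\|^2+p_J\big)-p_K\Big].$$
This is minimal over $[0,1]$ at $t=1$, so its derivative there is at most $0$. Since $y=\mu+\xi$, this says
$$\|v\|^2+2\langle f_K-\mu,v\rangle\le p_K+\sum_J\hat\theta_J\Big(2\langle\xi,v_J\rangle-\tfrac12\|v_J\|^2-p_J\Big).\tag{2}$$
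The left side equals $\|\hat\mu-\mu\|^2-\|f_K-\mu\|^2$.

**Step 2: completing the square.** Since $v_J\in V_{J\cup K}$,
$$2\langle\xi,v_J\rangle-\tfrac12\|v_J\|^2=2\|P_{J\cup K}\xi\|^2-\tfrac12\|v_J-2P_{J\cup K}\xi\|^2\le2\|P_{J\cup K}\xi\|^2 .$$
Since $u\in V_K\subseteq V_{J\cup K}$, we also have, for every $J$,
$$\|f_K-\mu\|^2=\|P_K\mu-\mu\|^2+\|P_K\xi\|^2\le\|u-\mu\|^2+\|P_{J\cup K}\xi\|^2 .$$
Insert both bounds in (2), use $p_J\ge8\log(1/\pi_J)$, and bound the average over $J$ by the maximum:
$$\|\hat\mu-\mu\|^2\le\|u-\mu\|^2+W,\qquad W:=p_K+\max_J\Big(3\|P_{J\cup K}\xi\|^2-8\log\frac1{\pi_J}\Big).\tag{3}$$

**Step 3: one expectation.** The variable $\|P_{J\cup K}\xi\|^2$ is chi-square with $d\le|J|+k+1$ degrees of freedom, and $\mathbb E\,e^{3\chi^2_d/8}=(1-\frac34)^{-d/2}=2^d$. Bounding the maximum of the exponentials by their sum gives
$$\mathbb E\,e^{(W-p_K)/8}\le\sum_J\pi_J\,2^{|J|+k+1}\le2^{k+1}\sum_{j\ge0}(2/e)^j\le2^{k+3}.$$
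Next, $\log H\le\frac12$ and $\binom m{k-1}\le\binom nk\le(en/k)^k$, so $p_K\le48(k-1)+23+46k\log(en/k)$. As $8\log2<6$ and $k\le n$, we obtain
$$8\log\mathbb E\,e^{W/8}\le p_K+6(k+3)\le54k+46k\log\frac{en}k\le100\,k\log\frac{en}k .\tag{4}$$

Choose $u$ attaining $B_{100}$. Then (3) and (4) give (1). The bound in expectation follows by Jensen's inequality, and the bound in probability by Markov's inequality. $\qquad\blacksquare$

**Remark (sub-Gaussian noise).** Theorem 1 holds with the same constants if we assume only that $\mathbb E\,e^{\langle w,\xi\rangle}\le e^{\sigma^2\|w\|^2/2}$ for all $w\in\mathbb R^n$. Take $\sigma=1$, let $P$ be an orthogonal projector of rank $d$, and let $g$ be an independent standard Gaussian vector. The linearization used in [HKZ] gives
$$\mathbb E\,e^{3\|P\xi\|^2/8}=\mathbb E\,e^{(\sqrt3/2)\langle Pg,\xi\rangle}\le\mathbb E\,e^{3\|Pg\|^2/8}=2^d,$$
which is all that Step 3 needs.

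## 4. The same bound without aggregation

Consider ordinary penalized least squares with the same penalty:
$$\tilde\mu=f_{\hat J},\qquad \hat J\in\operatorname*{argmin}_J\big\{\|y-f_J\|^2+p_J\big\}.$$
The oracle inequalities we know for estimators of this type have a leading constant larger than 1. It is $1+\varepsilon$ in [RT, Section 4], with a remainder that blows up as $\varepsilon\to0$, and it is $3$ in [B16, Theorem 1].

For general families of projectors, no selection rule achieves a sharp inequality at the optimal rate; see [B18a, Section 3]. Here, however, the family is closed under unions of supports, so $\hat J$ can also be compared with $\hat J\cup K$. This comparison replaces Step 1.

**Theorem 2.** *Theorem 1 holds for $\tilde\mu$, with the constants $100$ and $8$ replaced by $150$ and $12$.*

*Proof.* Take $\sigma=1$, and let $u$, $K$, $W$ be as in Section 3. Write $J=\hat J$ and $L=J\cup K$.

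Every set of size $|L|$ is the union of a set of size $|J|$ and a set of size $|K|$. Hence $\binom m{|L|}\le\binom m{|J|}\binom m{|K|}$. Together with $|L|\le|J|+|K|$ and $H\ge1$, this gives $p_L\le p_J+p_K$.

Let $a=\|f_L-\tilde\mu\|^2$ and $b=\|f_L-u\|^2$. Both $\tilde\mu$ and $u$ lie in $V_L$, so
$$\|y-\tilde\mu\|^2=\|y-f_L\|^2+a,\qquad\|y-u\|^2=\|y-f_L\|^2+b .$$
Compare the criterion at $J$ with its values at $L$ and at $K$, using $\|y-f_K\|\le\|y-u\|$. This gives
$$a\le p_L-p_J\le p_K,\qquad a-b\le p_K-p_J .$$
The vector $w=\tilde\mu-u$ lies in $V_L$ and satisfies $\|w\|^2\le2(a+b)$. Therefore
$$\begin{aligned}
\|\tilde\mu-\mu\|^2-\|u-\mu\|^2&=a-b+2\langle\xi,w\rangle\\
&\le a-b+\tfrac14\|w\|^2+4\|P_L\xi\|^2\\
&\le a+\tfrac12(a-b)+4\|P_L\xi\|^2\\
&\le\tfrac32p_K-\tfrac12p_J+4\|P_L\xi\|^2\ \le\ \tfrac32W .
\end{aligned}$$
The last step uses $\frac12p_J\ge12\log(1/\pi_J)$. Now choose $u$ attaining $B_{150}$ and apply (4). $\qquad\blacksquare$

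For $r=1$, the residual sum of squares is additive over the constant pieces, and $p_J$ depends only on $|J|$. The classical dynamic program for segmentation therefore computes $\tilde\mu$ in $O(n^3)$ arithmetic operations. By contrast, $\hat\mu$ is defined by a quadratic program in $2^{n-1}$ variables.
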